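\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[vmargin=3cm,hmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\P{\mathbb P}
\def\E{\mathbb E}
\def\Z{\mathbb Z}
\def\F{\mathfrak F}
\def\cC{\mathcal C}
\def\cB{\mathcal B}
\def\cG{\mathcal G}
\def\cJ{\mathcal J}
\def\cR{\mathcal R}
\def\ve{\varepsilon}
\def\one{\mathbf 1}
\def\dd{\mathrm d}
\DeclareMathOperator{\LE}{LE}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Es}{Es}

\title{The harmonic measure of balls in high-dimensional\\ uniform spanning forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider simple random walk on the tree of the origin in the uniform spanning
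forest of $\Z^d$, $d\geq5$, stopped when it reaches intrinsic distance $n$. We prove
that the sphere of radius $n$ has $n^{1+o(1)}$ vertices, while the exit distribution
is concentrated on $n^{\beta+o(1)}$ of them. Here $\beta\approx0.78$ is the constant
found by Curien and Le Gall for critical Galton--Watson trees. The same exponent
appears on every Cayley graph whose wired uniform spanning forest is disconnected.
The proof rests on a comparison between the forest and a branching process, which
holds on logarithmically many scales at once and is precise enough to control events
of polynomially small probability.
\end{abstract}

\section{Introduction}

Let $G$ be the Cayley graph of a group with respect to a finite symmetric generating
set, and let $o$ be the identity. We assume throughout that, for some $c>0$, every
ball of radius $R$ in $G$ contains at least $cR^5$ vertices. The main example is
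$\Z^d$ with $d\geq5$, and all nonamenable groups are included as well. These are
exactly the Cayley graphs on which the wired uniform spanning forest is disconnected,
see \cite{Pem} and \cite[Section 9]{BLPS}.

Under the probability measure $\P$, let $\F$ be the wired uniform spanning forest of
$G$. We write $S_n$ for the set of vertices at distance $n$ from $o$ in the graph
metric of $\F$. Given $\F$, run a simple random walk on $\F$ from $o$. The law
$\mu_n$ of its first position in $S_n$ is the harmonic measure of the ball of radius
$n$.

For a critical Galton--Watson tree with finite offspring variance, conditioned to
reach generation $n$, Curien and Le Gall \cite{CLG} proved that the harmonic measure
of generation $n$ is carried by vertices of mass $n^{-\beta+o(1)}$. Their constant
$\beta\in(0,1)$, numerically close to $0.78$, is the same for all such offspring
distributions. Our main result shows that this universality extends beyond branching
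processes, to a lattice model.

\begin{theorem}\label{thm:main}
Let $\beta$ be the constant of Curien and Le Gall. For every $\delta>0$,
\[
\mu_n\big(\{x\in S_n\colon n^{-\beta-\delta}\leq\mu_n(x)\leq n^{-\beta+\delta}\}\big)
\xrightarrow[n\to\infty]{(\P)}1 .
\]
\end{theorem}

Thus, with high probability, almost all of $\mu_n$ sits on a set of at most
$n^{\beta+\delta}$ vertices, and no set of $n^{\beta-\delta}$ vertices carries a
macroscopic part of it. The exponent depends neither on the dimension nor on the
lattice. The next theorem shows that the sphere itself is much larger, so that a
dimension drop takes place. It involves the constant $\lambda\approx1.21$ of Lin
\cite{Lin}, who proved that a uniformly chosen vertex of generation $n$ in the
Galton--Watson tree has harmonic mass $n^{-\lambda+o(1)}$.

\begin{theorem}\label{thm:sphere}
Given $\F$, let $\Omega_n$ be uniformly distributed on $S_n$. For every $\delta>0$,
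\[
\lim_{n\to\infty}\P\big(n^{1-\delta}\leq\#S_n\leq n^{1+\delta}\big)=1
\qquad\text{and}\qquad
\lim_{n\to\infty}\P\big(\mu_n(\Omega_n)\leq n^{-\lambda+\delta}\big)=1 .
\]
\end{theorem}

We expect the matching lower bound for $\mu_n(\Omega_n)$ to hold, but we do not prove
it. The critical dimension $d=4$ is also left open.

The forest has a second natural model, which corresponds to the Galton--Watson tree
conditioned on its height. Orient $\F$ towards infinity, so that every vertex has one
parent. The \emph{past} of a vertex $y$ is the tree of its descendants, and $D_n(y)$
denotes the set of descendants at distance $n$ from $y$. If $x\in D_n(y)$, let
$\pi_n(x)$ be the probability that simple random walk on the past of $y$, started
from $y$, first hits $D_n(y)$ at $x$. This defines $\pi_n(x)$ for every vertex $x$,
since $y$ is the $n$-th ancestor of $x$. In this model we obtain a polynomial rate.

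\begin{theorem}\label{thm:past}
For every $\delta>0$ there is $c>0$ such that, for all large $n$,
\[
\E\bigg[\sum_{x\in D_n(o)}\pi_n(x)\,
\one\big\{\pi_n(x)\notin[n^{-\beta-\delta},n^{-\beta+\delta}]\big\}
\,\bigg|\,D_n(o)\neq\emptyset\bigg]\leq n^{-c}.
\]
\end{theorem}

Let us compare these statements with earlier work. Dimension drop on supercritical
Galton--Watson trees is due to Lyons, Pemantle and Peres \cite{LPP}. The results of
\cite{CLG,Lin} were extended to stable offspring laws in \cite{LinA,LinB}. All these
papers use the independence of disjoint subtrees, which the spanning forest does not
have. For the forest, Barlow and J\'arai \cite{BJ} proved quadratic volume growth in
$\Z^d$, $d\geq5$. Hutchcroft \cite{H20} established mean-field values for the volume
growth, spectral and walk dimensions, and for the tail exponents of the past, on a
class of graphs containing ours. Convergence to the continuum random tree was proved
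for high-dimensional finite graphs by Peres and Revelle \cite{PR} and by Archer,
Nachmias and Shalev \cite{ANS}. See also \cite{ABW} for the Aldous--Broder chain and
\cite{Liu} for dimension four. To our knowledge, not even a dimension drop was known
for $\mu_n$ on $\Z^d$.

A scaling limit does not determine $\beta$. The vertices that carry $\mu_n$ form a
fraction $n^{\beta-1+o(1)}$ of the sphere, and the tree around them is atypical at all
scales between $1$ and $n$. We therefore need estimates at the level of large
deviations. As in \cite{Lin}, we look at the tree backwards from a vertex of the
sphere. This reduces the problem to the moments $\E[\pi_n(o)^q]$. Since $\mu_n$ has
total mass one, upper bounds for two values of $q$, one on each side of $1$, give both
inequalities in Theorem~\ref{thm:main}. Moreover $\pi_n(o)$ is bounded by a product
over scales whose factors decrease when branches are added. So it is enough to find
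\emph{inside} the forest one Galton--Watson-like subtree for each scale, in such a way
that these subtrees are nearly independent. This is
Proposition~\ref{prop:key}, the core of the paper. Its proof uses Hutchcroft's
interlacement Aldous--Broder algorithm \cite{H18}, and the subtrees that it produces
converge to a stick-breaking construction of Aldous \cite{Ald}.

In Section~\ref{sec:cont} we recall what we need from \cite{CLG,Lin} and turn it into
moment estimates for a single scale. Section~\ref{sec:disc} contains preliminaries on
random walks and on the forest. The three theorems are proved in
Section~\ref{sec:proof}, whose last subsection establishes Proposition~\ref{prop:key}.

\section{The continuous setting}\label{sec:cont}

\subsection{The reduced tree}

The continuous reduced tree $\Delta$ is the completed genealogical tree of a particle
system on $[0,1)$ that starts from one particle, and in which each particle splits in
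two at rate $1/(1-t)$ at time $t$. Its boundary consists of the points at height $1$.
We regard $\Delta$ as an electric network with unit resistance per unit length. Let
$\cC\geq1$ be the conductance between the root and the boundary. The harmonic measure
$\mu$ is the measure on the boundary induced by the unit current flow. For a boundary
point $v$ and $L>0$, let $m_L(v)$ be the $\mu$-mass of the boundary points that have
the same ancestor as $v$ at height $1-e^{-L}$.

The size-biased tree $\widehat\Delta$ consists of a distinguished segment of length
$1$, ending at a boundary point $\widehat v$, on which independent copies of
$(1-t)\Delta$ are grafted at rate $2/(1-t)$ at height $t$. We use the following known
facts.

\begin{itemize}
\item[(F1)] \cite[Theorem 3 and Proposition 6]{CLG}. Almost surely,
$L^{-1}\log m_L(v)\to-\beta$ for $\mu$-almost every $v$. All moments of $\cC$ are
finite.
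\item[(F2)] \cite[Proposition 5]{CLG}. Let $K>1$. For a point $x$ at height $1-1/K$,
let $\xi(x)$ be the family of subtrees branching off the path from the root to $x$,
together with their grafting heights. For measurable $F\geq0$,
$\E\sum_xF(\xi(x))=K\,\E F(\widehat\xi\,)$, where $\widehat\xi$ is this family for the
point at height $1-1/K$ on the distinguished segment of $\widehat\Delta$.
\item[(F3)] \cite[Theorem 2 and Sections 2.6--2.7]{Lin}. In $\widehat\Delta$, almost
surely $L^{-1}\log m_L(\widehat v)\to-\lambda$.
\end{itemize}

\subsection{Combs and their functionals}

Let $K\geq2$ be an integer. Given finitely many pairs $(u_i,c_i)$ in
$(1,K]\times[0,\infty)$, let $V$ be the continuous piecewise linear function on
$[0,K]$ that equals $u$ for $u\leq1$ and whose slope increases by $c_iV(u_i)$ at each
$u_i$. Set
\[
H=K/V(K)\in(0,1].
\]
This is a continuous function of the pairs, and it is nonincreasing in each $c_i$.

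A \emph{comb} is a metric tree with finitely many edges, obtained by attaching
\emph{side trees} at points of $(1,K]$ to the \emph{spine} $[0,K]$. The spine point
$u$ has level $u$, and a point at depth $d$ in a side tree attached at $u$ has level
$u-d$. For a comb we define $H$ by taking for $u_i$ the attachment points, and for
$c_i$ the conductance of the $i$-th side tree between its root and its points of level
$0$. Then $V$ is proportional to the potential along the spine when level $0$ is
grounded and current enters at $K$. We also let $Y$ be one plus the number of points
of level $1$ in the side trees that have a descendant at level $0$.

A sequence of combs converges if the combinatorial shapes are eventually constant and
the edge lengths converge. Both $H$ and $Y$ are continuous at every comb whose side
trees have no vertex at level $0$ or $1$.

Let $H_K$ be the value of $H$ when the $u_i$ form a Poisson process of intensity
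$2\,\dd u/u$ on $(1,K]$ and $c_i=\cC_i/u_i$, with independent copies $\cC_i$ of $\cC$.

\begin{lemma}\label{lem:HK}
Let $\delta>0$.
\begin{itemize}
\item[(i)] Each of the intervals $(\frac12,1)$ and $(1,\frac32)$ contains a number $q$
such that, for some $K$, we have $\E[H_K^q]<K^{-1-(q-1)\beta+|q-1|\delta}$.
\item[(ii)] There are $q\in(0,1)$ and $K$ such that $\E[H_K^q]<K^{-q(\lambda-\delta)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Multiply distances in $\Delta$ by $K$ and measure levels from the boundary. Let $x$ be
a point of level $1$ and let $\mu(x)$ be the harmonic mass above it. Define $V$ and
$H(x)$ from the levels and conductances of the trees in $\xi(x)$. Let $c\geq1$ be the
conductance of the subtree above $x$. The true potential $V_x$ along the path from $x$
to the root, normalized by $V_x(1)=1$, obeys the same recursion as $V$, but starts with
slope $c$. Hence $V_x\leq cV$ on $[1,K]$. The current through $x$ is $c$ and the total
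current is $\cC V_x(K)/K$. Therefore
\begin{equation}\label{eq:Hmu}
\mu(x)=\frac{cK}{\cC\,V_x(K)}\geq\frac{H(x)}{\cC}.
\end{equation}
Put $L=\log K$ and $q=1+a/L$, with $a\neq0$ fixed. By (F2) and \eqref{eq:Hmu},
\[
K\,\E[H_K^q]=\E\sum_xH(x)^q\leq\E\int\cC^q\,m_L(v)^{a/L}\,\mu(\dd v).
\]
By (F1), the integrand tends to $\cC e^{-a\beta}$ as $K\to\infty$. It is also bounded
in $L^2(\P\otimes\mu)$. This is clear for $a>0$. For $a<0$, note that
$\int m_L^{-1}\dd\mu$ is the number of points $x$, which has mean $K$. So for
$L\geq4|a|$ the Jensen and Cauchy--Schwarz inequalities bound the second moment by
$\E[\cC^4]^{1/2}e^{2|a|}$. We obtain
$\limsup_KK\,\E[H_K^q]\leq\E[\cC]e^{-a\beta}$. Assertion (i) asks for
$K\,\E[H_K^q]<e^{-a\beta+|a|\delta}$, and so it holds if $|a|\delta>\log\E[\cC]$ and
$K$ is large.

Inequality \eqref{eq:Hmu} is deterministic and applies to the distinguished segment of
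$\widehat\Delta$, where the left variable $H(x)$ has the law of $H_K$. As $H\leq1$,
fact (F3) and Fatou's lemma give $\limsup_K\E[H_K^{1/L}]\leq e^{-\lambda}$. This is
(ii) with $q=1/L$.
\end{proof}

\subsection{The stick-breaking comb}\label{sec:sticks}

Fix $M>0$. We define a random comb $\Xi=\Xi_{K,M}$ made of labelled sticks. It is a
truncation of a construction of Aldous \cite{Ald}. The attachment points and labels of
the sticks of generation $1$ form a Poisson process on $(1,K]\times(0,M)$ with Lebesgue
intensity. Each stick carries an independent Poisson process of \emph{marks} on
$(0,\infty)\times(0,M)$ with Lebesgue intensity. A mark is a distance from the base
together with a label. A stick with label $t$ ends at its first mark with a label
smaller than $t$. Each earlier mark is the base of a stick of the next generation,
which receives the label of that mark.

\begin{lemma}\label{lem:Xi}
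The comb $\Xi_{K,M}$ has almost surely finitely many sticks. For every $q>0$,
\[
\limsup_{M\to\infty}\E[H(\Xi_{K,M})^q]\leq\E[H_K^q].
\]
Moreover $\E[Y(\Xi_{K,2})^{-3/2}]\leq CK^{-3/2}$ for an absolute constant $C$.
\end{lemma}

\begin{proof}
Consider a stick whose label $t$ is uniform on $(0,M)$. Its first mark lies at an
exponential distance of rate $M$ and has an independent uniform label $t'$. With
probability $1/2$ we have $t'<t$, and the stick ends. Otherwise we see two fresh sticks
with labels $t$ and $t'$, and given $t<t'$ the unordered pair $\{t,t'\}$ is a pair of
independent uniform variables. The side trees are thus critical binary Galton--Watson
trees with exponential edge lengths of rate $M$, attached at rate $M$. In particular
they are finite.

Put $h=2/M$. The probability $p(u)$ that a side tree reaches depth $u$ solves
$p'=-Mp^2/2$, so $p(u)=h/(u+h)$. Hence side trees that reach level $0$ are attached at
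rate $2/(u+h)$. Their lines of descent that reach level $0$ split at rate
$Mp(u)/2=1/(u+h)$ at level $u$. So the reduced side tree attached at $u$ is a copy of
$(u+h)\Delta$ cut at height $u$, and its conductance is at least that of the uncut
copy. It follows that $H(\Xi_{K,M})$ is stochastically smaller than the value of $H$
for a Poisson family $(u_i,\cC_i/(u_i+h))$ with intensity $2\,\dd u/(u+h)$. The latter
converges in law to $H_K$ as $h\to0$.

In the time scale $-\log(u+h)$, the same rates show that $Y+1$ is a Yule process
started from two particles and run for a time $\log(1/z)$, where $z=(1+h)/(K+h)$. Thus
$\P(Y=k)=kz^2(1-z)^{k-1}$, and
$\E[Y^{-3/2}]=z^2\sum_kk^{-1/2}(1-z)^{k-1}\leq Cz^{3/2}$.
\end{proof}

\section{The discrete setting}\label{sec:disc}

\subsection{Notation and Green function estimates}

We write $X$ for simple random walk on $G$, $P_x$ for its law from $x$, and $p_k$ for
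its transition probabilities. The letters $c,C$ denote positive constants that may
change from line to line. The growth assumption implies \cite{HSC}
\begin{equation}\label{eq:hk}
p_k(x,y)\leq C(k+1)^{-5/2}.
\end{equation}
Set
\[
g_\ell(x,y)=\sum_{k\geq\ell}p_k(x,y),\qquad g=g_0,\qquad
h(x,y)=\sum_{k\geq0}(k+1)p_k(x,y).
\]
When an argument of one of these functions is a set, we sum over that set. For $x\in A$
let $\Es_A(x)=P_x(X[1,\infty)\cap A=\emptyset)$, and let
$\capa(A)=\sum_{x\in A}\Es_A(x)$. Adding a vertex to a finite set changes its capacity
by at most $1$.

\begin{lemma}\label{lem:khas}
If $\#A\leq a$ with $a\geq1$, then for every vertex $x$,
\[
h(x,A)\leq Ca^{4/5}\qquad\text{and}\qquad
P_x\big(g(A,X[0,\infty))>a^{9/10}\big)\leq2\exp(-ca^{1/10}).
\]
\end{lemma}

\begin{proof}
The first bound follows from $p_k(x,A)\leq\min\{1,Ca(k+1)^{-5/2}\}$. For the second we
use Khas'minskii's argument. The variable $Z=\sum_{j\geq0}g(A,X_j)$ has mean
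$h(x,A)$. By the Markov property $E_x[Z^k]\leq k!\,(Ca^{4/5})^k$, and so
$E_x[\exp(Z/(2Ca^{4/5}))]\leq2$.
\end{proof}

We use Wilson's algorithm rooted at infinity \cite[Theorem 5.1]{BLPS} to sample the
oriented forest. Its law is invariant under the group, so the mass transport principle
applies. The ancestors $\gamma_0=o,\gamma_1,\gamma_2,\ldots$ of $o$ form a loop-erased
random walk, denoted by $\gamma$. We write $\LE$ for chronological loop-erasure.

\subsection{Two-sided walks and their backbones}\label{sec:backbone}

Consider a path that visits each vertex finitely often. Its \emph{first-entry tree}
gives each visited vertex, other than the starting point if there is one, a parent:
the vertex occupied just before the first visit. The line of ancestors of the position
at time $k$ is the loop-erasure of the path run backwards from time $k$.

A two-sided walk $w=(w(i))_{i\in\Z}$ from $x$ consists of two independent walks from
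$x$. Its law is again denoted by $P_x$, and $\sigma^iw=w(i+\cdot)$. Its increments are
i.i.d. If $w,w'$ are independent two-sided walks from the same point, then
\eqref{eq:hk} gives
\begin{equation}\label{eq:local}
P\big(w(a)=w'(b)\text{ for some }a,b\text{ with }|a|+|b|\geq m\big)
\leq\sum_{k\geq m}4(k+1)p_k(o,o)\leq Cm^{-1/2}.
\end{equation}
In particular there are finitely many such pairs $(a,b)$ altogether.

Call $i$ a \emph{cut time} of $w$ if $w(a)\neq w(b)$ whenever $a\leq i\leq b$ and
$a<b$. We recall the classical argument \cite{Law} showing that $0$ is a cut time with
positive probability. The set of pairs $(a,b)$ of nonnegative integers with
$w(-a)=w(b)$ is finite and nonempty, so it has a maximal element for the product
order. By the Markov property, the expected number of maximal elements is $h(o,o)$
times the probability that $0$ is a cut time. By the ergodic theorem, cut times
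therefore have a positive density.

If $i$ is a cut time, then $w(i)$ is an ancestor, in the first-entry tree, of all
vertices visited after time $i$. Hence these cut vertices and their ancestors form a
doubly infinite path $B(w)$, which we call the \emph{backbone}. Let $\cB(w)$ be the set
of times at which $w$ first visits the vertices of $B(w)$. These times increase from
parent to child, and they order the backbone. Set $\theta=P(0\in\cB(w))>0$. With $w'$ an
independent two-sided walk from $w(0)$, define
\begin{align*}
\varphi(w)&=\one\{0\in\cB(w)\}\;P\big(w'(-\infty,0)\cap B(w)=\emptyset\,\big|\,w\big),\\
\psi(w)&=\one\{w(0)\notin w(-\infty,0)\}\;
P\big(0\in\cB(w'),\ w'(i)\notin w(\Z)\text{ for all positive }i\in\cB(w')\,\big|\,w\big).
\end{align*}
These will be the rates at which a branch of the forest is cut and at which it grows
new branches. The next lemma says that they balance, which is why the limiting
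branching process is critical.

\begin{lemma}\label{lem:balance}
The expectations $E[\varphi(w)]$ and $E[\psi(w)]$ have a common value $\kappa_0>0$.
\end{lemma}

\begin{proof}
Let $w,w'$ start from $o$, and consider the finite set
$\cJ=\{(i,j)\colon i\in\cB(w),\ w(i)=w'(j)\}$. Take a rule that selects one element of
each nonempty finite subset of $\Z^2$ and commutes with translations. Replacing
$(w,w')$ by $(w(i)^{-1}\sigma^iw,\,w'(j)^{-1}\sigma^jw')$ preserves the law, and
translates $\cJ$ by $-(i,j)$ on the event $w(i)=w'(j)$. Hence
\[
E\bigg[\frac{\one\{(0,0)\in\cJ,\ (i,j)\text{ is selected}\}}{\#\cJ}\bigg]
=E\bigg[\frac{\one\{(-i,-j)\in\cJ,\ (0,0)\text{ is selected}\}}{\#\cJ}\bigg].
\]
Summing over $(i,j)$, we find that $(0,0)$ is selected with probability
$\kappa_0:=E[\one\{(0,0)\in\cJ\}/\#\cJ]>0$, whatever the rule. If we select the
smallest $j$, and then the smallest $i$, this probability is $E[\varphi(w)]$. If we
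select the largest $i$, and then the smallest $j$, it is $E[\psi(w')]$.
\end{proof}

Put $\kappa=\kappa_0/\theta$. Fix an integer $\Lambda\geq1$. By the ergodic theorem we
can choose integers $m=m(r)\to\infty$, with $m=o(r)$, such that the following holds
with probability tending to $1$ as $r\to\infty$. Every set of $m$ consecutive integers
in $[0,\Lambda r]$ contains a cut time, and for all $k\leq\Lambda r$,
\begin{equation}\label{eq:regular}
\big|\#(\cB(w)\cap[1,k])-\theta k\big|
+\Big|\sum_{i=1}^k\varphi(\sigma^iw)-\kappa_0k\Big|
+\Big|\sum_{i=1}^k\psi(\sigma^iw)-\kappa_0k\Big|\leq m .
\end{equation}
We then say that $w$ is \emph{$r$-regular}.

\begin{lemma}\label{lem:capLLN}
The capacity of $\LE(X[0,k])$ divided by its length tends to $\kappa$ in probability
as $k\to\infty$.
\end{lemma}

\begin{proof}
By time reversal, $\LE(X[0,k])$ is distributed, up to translation, as the line of
ancestors of $w(k)$ in the first-entry tree of $w[0,k]$. This line follows the backbone
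between the first and the last cut time in $[0,k]$. So it differs by $o(k)$ vertices
from $B_k=\{w(i)\colon i\in\cB(w)\cap[1,k]\}$, and $\#B_k=\theta k+o(k)$. Furthermore,
\[
0\leq\capa(B_k)-\sum_{i=1}^k\varphi(\sigma^iw)
\leq\sum_{i=1}^k\sum_{j\notin[1,k]}g(w(i),w(j)).
\]
The term $(i,j)$ has mean $g_{|i-j|}(o,o)\leq C|i-j|^{-3/2}$, so the right-hand side
has mean $O(\sqrt k)$. Thus $\capa(B_k)/k\to\kappa_0$ in probability.
\end{proof}

\subsection{Loop-erased paths and the size of spheres}

For a finite self-avoiding path $\omega$ from $x$, let
$\wt(\omega)=\sum_{k\geq0}P_x(\LE(X[0,k])=\omega)$. Let $W(b)$ be the total weight of
the paths of length $b$ starting from a given vertex. By translation invariance, it is
also the total weight of those ending at a given vertex. Cutting the walk at its last
visit to the junction point, we see that
\begin{equation}\label{eq:subm}
\wt(\omega\omega')\leq\wt(\omega)\wt(\omega')
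\qquad\text{and}\qquad
\P\big((\gamma_0,\ldots,\gamma_b)=\omega\big)\leq\wt(\omega),
\end{equation}
where $\omega\omega'$ is a self-avoiding concatenation.

The following observation is adapted from \cite{H20}. A walk whose loop-erasure is a
given path $\omega$ of length $b$ consists of the edges of $\omega$ and of one loop at
each vertex of $\omega$, constrained to avoid the earlier vertices. When the weights of
these walks are normalized, the loops are independent, and each has mean length at most
$\sum_kkp_k(o,o)<\infty$. By Markov's inequality there is a constant $C_1$ such that
\begin{equation}\label{eq:time}
\wt(\omega)\leq2\sum_{b\leq k\leq C_1(b+1)}P_x\big(\LE(X[0,k])=\omega\big).
\end{equation}

\begin{lemma}\label{lem:moments}
We have $\sup_bW(b)<\infty$. For all integers $p,n\geq1$,
$\E[(\#S_n)^p]\leq C_pn^p$. Moreover $\P(D_n(o)\neq\emptyset)\geq c/n$.
\end{lemma}

\begin{proof}
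Summing \eqref{eq:time} gives $\sum_{a\leq b}W(a)\leq C(b+1)$. By \eqref{eq:subm},
$\sqrt{W(b)}\leq\frac12(W(a)+W(b-a))$ for $0\leq a\leq b$. Averaging over $a$ proves
the first claim.

The second is a tree-graph bound of the kind used in \cite{BJ,H20}. Run Wilson's
algorithm from $o,x_1,\ldots,x_p$, in this order. If $x_1,\ldots,x_{p-1}\in S_n$, the
tree built before the last step has at most $p(n+1)$ vertices $z$ within distance $n$
of $o$. For $x_p$ to lie in $S_n$, its loop-erased path must end at one of these
vertices $z$ and have a length prescribed by $z$. Summing over $x_p$, the conditional
probability of this event is at most $p(n+1)\sup_bW(b)$. We conclude by induction
on $p$.

In the same way, $\E[\#D_n(\gamma_n)]\leq\sum_{b\leq n}W(b)\leq Cn$. By mass transport
and Jensen's inequality,
$\P(D_n(o)\neq\emptyset)=\E[1/\#D_n(\gamma_n)]\geq c/n$. (This last bound is also
contained in \cite{H20}.)
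\end{proof}

\subsection{The ancestral line of the origin}

\begin{lemma}\label{lem:spine}
Fix $\ve\in(0,1)$ and put $\ell=2\lceil n^{\ve/2}\rceil$. There is a sequence
$\delta_n\to0$ such that, for large $n$, the following holds with probability at least
$1-n^{-10}$. For every integer $R\in[n^\ve,n]$,
\begin{equation}\label{eq:spine}
\Big|\sum_{i=1}^R\Es_\gamma(\gamma_i)-\kappa R\Big|\leq\delta_nR
\qquad\text{and}\qquad
\sum_{i=1}^Rg_\ell(\gamma_i,\gamma)\leq\delta_nR .
\end{equation}
\end{lemma}

\begin{proof}
Call a self-avoiding path of length $b$ \emph{$\alpha$-bad} if its capacity differs
from $\kappa b$ by more than $\alpha b$. Let $W_\alpha(b)$ be the total weight of such
paths from $o$. By \eqref{eq:time} and Lemma~\ref{lem:capLLN}, we have
$\sum_{\ell/2\leq b\leq\ell}W_\alpha(b)=o(\ell)$ for each fixed $\alpha>0$. Hence we
can choose positive numbers $\alpha_n\to0$ and an integer $b=b_n\in[\ell/2,\ell]$ with
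$W_{\alpha_n}(b)\leq\alpha_n$. Put $\alpha_n'=(\log(1/\alpha_n))^{-1/2}$, and cut
$\gamma$ into consecutive pieces of length $b$. By \eqref{eq:subm} and
Lemma~\ref{lem:moments}, the probability that at least $\alpha'_nk$ of the first $k$
pieces are $\alpha_n$-bad is at most
\[
\big(2C\alpha_n^{\alpha_n'}\big)^k\leq e^{-k}
\]
for large $n$. We discard these events for all $k\geq\lfloor n^\ve/b\rfloor$.

Let $A_0=\{o\}$ and $A_a=\{\gamma_i\colon(a-1)b<i\leq ab\}$ for $a\geq1$. Write
$\gamma=\LE(X)$. If $k$ is the last visit of $X$ to $\gamma_{ab}$, then $\LE(X[0,k])$
is the initial part of $\gamma$ of length $ab$, and the rest of $\gamma$ lies in
$X[k,\infty)$. A union bound over $k$, the Markov property at each fixed $k$, and
Lemma~\ref{lem:khas} give
\[
\P\big(g(A_a,\{\gamma_i\colon i>ab\})>b^{9/10}\big)\leq2W(ab)\exp(-cb^{1/10}).
\]
We discard these events for $0\leq a\leq n$. The total discarded probability is less
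than $n^{-10}$ for large $n$. On the remaining event, the symmetry of $g$ gives
\[
\sum_{a=1}^kg(A_a,\gamma\setminus A_a)\leq2(k+1)b^{9/10}\qquad(k\leq n).
\]
Now \eqref{eq:spine} follows from $b=o(n^\ve)$ and from the inequalities
\[
0\leq\capa(A_a)-\sum_{x\in A_a}\Es_\gamma(x)\leq g(A_a,\gamma\setminus A_a),
\qquad
g_\ell(A_a,\gamma)\leq Cb^2\ell^{-3/2}+g(A_a,\gamma\setminus A_a).\qedhere
\]
\end{proof}

\subsection{The Aldous--Broder algorithm given the ancestral line}

Let $\nu$ be the intensity measure of random interlacements on $G$
\cite{Szn,Tei}, divided by the degree. It is a $\sigma$-finite measure on doubly
infinite paths modulo time shift. Its restriction to the paths visiting $x$, rooted at
their first visit to $x$, is $P_x(\dd w;\,x\notin w(-\infty,0))$. Summing over the
visits to $x$, we get
\[
\int\nu(\dd\omega)\sum_{i\colon\omega(i)=x}F(\sigma^i\omega)=E_x[F(w)]
\qquad(F\geq0).
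\]
Given $\gamma$, cut each path at its visits to $\gamma$, and let $\nu_\gamma$ be the
intensity measure of the resulting pieces. For $x\in\gamma$, the restriction of
$\nu_\gamma$ to the pieces starting at $x$ is the law of the walk from $x$ stopped at
its first return to $\gamma$. For $x\notin\gamma$,
\begin{equation}\label{eq:palm}
\int\nu_\gamma(\dd\omega)\sum_{i\colon\omega(i)=x}F(\sigma^i\omega)=E_x[F(w^\gamma)],
\end{equation}
where $w^\gamma$ is $w$ stopped, in both time directions, when it hits $\gamma$. The
next lemma is a version of \cite[Theorem 1.1]{H18} in which $\gamma$ is wired to
infinity. The proof is the same.

\begin{lemma}\label{lem:AB}
Given $\gamma$, let $\Pi$ be a Poisson process of labelled paths $(\omega,t)$, $t>0$,
with intensity $\nu_\gamma(\dd\omega)\dd t$. For $y\notin\gamma$, take the path of
$\Pi$ with the smallest label among those visiting $y$, and give $y$ its parent in the
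first-entry tree of that path. Together with $\gamma$, this defines a forest with the
conditional law of $\F$ given $\gamma$.
\end{lemma}

\begin{proof}
Exhaust $G$ by finite sets $U$, and form $G_U$ by identifying $\gamma$ and the
complement of $U$ to one vertex $\partial$. By Wilson's algorithm, the uniform spanning
tree of $G_U$, oriented towards $\partial$, converges in law to $\F$ given $\gamma$. By
the classical Aldous--Broder theorem, this tree is produced by the stated rule from a
Poisson process of random walk excursions away from $\partial$. By reversibility, the
intensity of these excursions can be normalized to satisfy \eqref{eq:palm}, with walks
also stopped when they leave $U$. The parents of the vertices of a finite set
$A\subset G\setminus\gamma$ depend only on the labels of the paths visiting $A$, and on
their portions from one step before the first visit to $A$ until the last. By
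transience, the finite intensity measure of these portions converges in total variation
to the one given by $\nu_\gamma$. Almost surely a bounded range of labels determines
these parents, and the lemma follows.
\end{proof}

\section{Proof of Theorems~\ref{thm:main}, \ref{thm:sphere} and~\ref{thm:past}}
\label{sec:proof}

All three theorems will be derived from the following comparison. For integers
$r_0\geq1$ and $K\geq2$, we write $r_j=r_0K^j$ and
$I_j=\{\gamma_i\colon r_j<i\leq r_{j+1}\}$. Consider a finite subtree $\tau$ of $\F$ made
of the path $\gamma_0,\ldots,\gamma_{r_{j+1}}$ and of side trees of descendants attached
at vertices of $I_j$. Dividing its distances by $r_j$ gives a comb, denoted by
$\tau/r_j$.

\begin{proposition}\label{prop:key}
Fix $K\geq2$, $M>0$ and $\ve\in(0,1)$. Let $f$ be a measurable function from combs to
$[0,1]$ that is almost surely continuous at $\Xi_{K,M}$. For every large enough $r_0$
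and every $J\geq1$ with $r_J\leq r_0^{1/\ve}$, one can construct, jointly with $\F$,
subtrees $\tau_0,\ldots,\tau_{J-1}$ of $\F$ of the above form such that
\[
\E\Big[\prod_{j=0}^{J-1}f(\tau_j/r_j)\Big]
\leq\big(\E[f(\Xi_{K,M})]+\ve\big)^J+r_J^{-9}.
\]
\end{proposition}

We defer the proof to Section~\ref{sec:key} and first draw the consequences.

\subsection{Moments of the harmonic measure}

\begin{proposition}\label{prop:mom}
Let $\delta\in(0,1)$. There are $q_-\in(0,1)$, $q_+>1$ and $q_0>0$ such that, for all
large $s$,
\begin{align}
\E[\pi_s(o)^q]&\leq s^{-1-(q-1)\beta+|q-1|\delta}\qquad\text{for }q\in\{q_-,q_+\},
\label{eq:mombeta}\\
\E[\pi_s(o)^{q_0}]&\leq s^{-q_0(\lambda-\delta)}.\label{eq:momlambda}
\end{align}
Moreover, for large $s$ there is a function $\rho_s\colon G\to(0,1]$, depending
equivariantly on $\F$, such that
\begin{equation}\label{eq:momrho}
\E[\rho_s(o)^{3/2}]\leq s^{-3/2+\delta},\qquad\text{and}\qquad
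\sum_{x\in D_s(y)}\rho_s(x)\geq1\quad\text{whenever }D_s(y)\neq\emptyset .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $\E[f(\Xi_{K,M})]<K^{-\chi}$ for some $\chi\in(0,2]$. Take $\ve$ small,
$r_0=\lceil s^\ve\rceil$, and the largest $J$ with $r_J\leq s$. Then
Proposition~\ref{prop:key} gives, for large $s$,
\begin{equation}\label{eq:product}
\E\Big[\prod_{j<J}f(\tau_j/r_j)\Big]\leq(r_J/r_0)^{-\chi}+r_J^{-9}
\leq Cs^{-\chi(1-\ve)} .
\end{equation}

In the past of $\gamma_s$, ground the set $D_s(\gamma_s)$ and send a unit current from
$\gamma_s$. Let $V_i$ be the potential at $\gamma_i$, and let $C_i\geq1/i$ be the
conductance between $\gamma_i$ and $D_i(\gamma_i)$ in the past of $\gamma_i$. The current
entering $o$ is $\pi_s(o)=V_1$. We also have $V_{i+1}-V_i=C_iV_i$ for $1\leq i<s$, and
$C_sV_s=1$. Therefore
\[
\pi_s(o)=\frac1{C_s}\prod_{i=1}^{s-1}\frac1{1+C_i}
\leq\prod_{i=1}^{s-1}\frac{1+1/i}{1+C_i}.
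\]
Every factor on the right is at most $1$. For $r_j\leq i<r_{j+1}$, Rayleigh's
monotonicity principle allows us to replace $C_i$ by the corresponding conductance in
$\tau_j$. The product over these $i$ then equals $H(\tau_j/r_j)$. Thus
\[
\pi_s(o)\leq\prod_{j<J}H(\tau_j/r_j).
\]
Choose $q$ and $K$ by Lemma~\ref{lem:HK}, applied with $\delta/2$, and then $M$ by
Lemma~\ref{lem:Xi}. With $f=H^q$ and $\ve$ small enough, \eqref{eq:product} yields
\eqref{eq:mombeta} and \eqref{eq:momlambda}.

For $\rho_s$ we use a coarse version of the visibility flow of \cite{LPP}. Let $y_j$ be
the $r_{j+1}$-th ancestor of $x$, and let $Y_j(x)$ be the number of vertices
$z\in D_{r_{j+1}-r_j}(y_j)$ with $D_{r_j}(z)\neq\emptyset$. Set
$\rho_s(x)=\prod_{j<J}Y_j(x)^{-1}$. This corresponds to splitting a unit mass equally
at each of the $J$ steps, so $\rho_s$ sums to at least $1$ over every nonempty set
$D_{r_J}(y)$. Every nonempty $D_s(y)$ contains such a set. Finally,
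$Y_j(o)\geq Y(\tau_j/r_j)$. By Lemma~\ref{lem:Xi}, we may apply \eqref{eq:product} with
$f=Y^{-3/2}$, $M=2$, $\chi=(3-\delta)/2$ and $K$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:past}]
We may assume $\delta<1$. Take $q_\pm$ from Proposition~\ref{prop:mom} with $\delta/2$.
For $p\in(0,1]$,
\begin{equation}\label{eq:markov}
p\,\one\big\{p\notin[n^{-\beta-\delta},n^{-\beta+\delta}]\big\}
\leq\sum_{q\in\{q_-,q_+\}}n^{(q-1)\beta-|q-1|\delta}\,p^q .
\end{equation}
By mass transport, $\E\sum_{x\in D_n(o)}\pi_n(x)^q=\E[\pi_n(o)^q]$. So the unconditional
expectation of the sum in the theorem is at most $\sum_qn^{-1-|q-1|\delta/2}$. It
remains to divide by $\P(D_n(o)\neq\emptyset)\geq c/n$.
\end{proof}

\subsection{From pasts to balls}

For $1\leq s<n$, let $E_{n,s}$ be the set of $x\in S_n$ whose path from $o$ in $\F$
passes through $\gamma_{n-s}$. If $x\in S_n\setminus E_{n,s}$, then the $s$-th ancestor
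$y$ of $x$ lies on this path, and the part of the tree beyond $y$ is the past of $y$.
Hence $D_s(y)\subset S_n$. The current that enters $y$ spreads over $D_s(y)$ according
to $\pi_s$, so that
\begin{equation}\label{eq:flow}
\mu_n(x)\leq\pi_s(x)\qquad\text{for }x\in S_n\setminus E_{n,s}.
\end{equation}
If $F\colon G\to[0,1]$ depends equivariantly on $\F$, then mass transport, H\"older's
inequality and Lemma~\ref{lem:moments} give, for every integer $p\geq2$,
\begin{equation}\label{eq:transfer}
\E\sum_{x\in S_n}F(x)=\E[F(o)\,\#S_n]\leq C_p\,n\,\E[F(o)]^{1-1/p}.
\end{equation}
In particular, if $\E[F(o)]\leq n^{-\chi+o(1)}$, the left-hand side is at most
$n^{1-\chi+o(1)}$.

\begin{lemma}\label{lem:exceptional}
For every $a>0$,
$\displaystyle\lim_{\eta\downarrow0}\limsup_{n\to\infty}
\P\big(\mu_n(E_{n,\lfloor\eta n\rfloor})>a\big)=0$.
\end{lemma}

\begin{proof}
Fix an integer $N$, and take $K=2$ and $M=5^{10N}$. Call $k\in\{1,\ldots,10N\}$
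\emph{useful} for a comb if a side tree of height greater than $3\cdot5^{-k}$ is
attached in $(2-2\cdot5^{-k},2-5^{-k})$. In $\Xi_{2,M}$, the number of sticks of
generation $1$ attached in this interval and longer than $3\cdot5^{-k}$ is Poisson with
mean $\frac13(1-e^{-3M5^{-k}})$. So the indices are useful independently, each with
probability at least $1/5$. Let $f$ indicate that fewer than $N$ indices are useful.
Then $\E[f(\Xi_{2,M})]\to0$ as $N\to\infty$.

Apply Proposition~\ref{prop:key} with $J=1$ and $r_0=\lceil n/2\rceil$. For large $n$,
outside an event of probability $\E[f(\Xi_{2,M})]+\ve+o(1)$, we find integers
$d_1,\ldots,d_N$ with $d_{l+1}\leq d_l/2$ and $d_N\geq5^{-10N}n/3$, such that a side tree
of height at least $d_l$ is attached at $\gamma_{n-d_l}$. This side tree contains a
vertex of $S_n$ at distance $d_l$ from $\gamma_{n-d_l}$. If $\eta\leq5^{-10N}/6$, then
$d_{N+1}:=\lfloor\eta n\rfloor$ is at most $d_N/2$. By gambler's ruin, the walk started
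at $\gamma_{n-d_l}$ reaches $\gamma_{n-d_{l+1}}$ before $S_n$ with probability at most
$d_l/(d_l+d_l/2)=2/3$. Hence $\mu_n(E_{n,\lfloor\eta n\rfloor})\leq(2/3)^N$. We conclude
by taking $N$ large and $\ve$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $\delta<1$, fix $\eta\in(0,1)$, and put $s=\lfloor\eta n\rfloor$. Take $q_\pm$
from Proposition~\ref{prop:mom} with $\delta/2$. By \eqref{eq:flow},
\eqref{eq:transfer} and \eqref{eq:mombeta}, for $q\in\{q_-,q_+\}$,
\[
\E\sum_{x\in S_n\setminus E_{n,s}}\mu_n(x)^q\leq n^{-(q-1)\beta+|q-1|\delta/2+o(1)}.
\]
By \eqref{eq:markov}, the expected $\mu_n$-mass of the vertices
$x\in S_n\setminus E_{n,s}$ with $\mu_n(x)\notin[n^{-\beta-\delta},n^{-\beta+\delta}]$
tends to $0$. Now let $\eta\downarrow0$ and use Lemma~\ref{lem:exceptional}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Assume $\delta<1$. The upper bound on $\#S_n$ follows from Lemma~\ref{lem:moments}. For
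the lower bound, put $s=\lfloor\eta n\rfloor$ and take $\rho_s$ from
Proposition~\ref{prop:mom} with $\delta/4$. If $S_n\neq E_{n,s}$, then $S_n$ contains a
nonempty set $D_s(y)$. In that case $\sum_{x\in S_n}\rho_s(x)\geq1$, and H\"older's
inequality gives $(\#S_n)^{-1/2}\leq\sum_{x\in S_n}\rho_s(x)^{3/2}$. By
\eqref{eq:transfer} and \eqref{eq:momrho}, the last sum has mean at most
$n^{-1/2+\delta/4+o(1)}$. Therefore
$\P(\#S_n<n^{1-\delta},\,S_n\neq E_{n,s})\to0$, and we conclude with
Lemma~\ref{lem:exceptional}.

For the second assertion, take $q_0$ from Proposition~\ref{prop:mom} with $\delta/2$,
and put $s=\lfloor n^{1-\ve}\rfloor$. As in the proof of Lemma~\ref{lem:moments},
$\E[\#E_{n,s}]\leq\sum_{b\leq s}W(b)\leq Cs$. By \eqref{eq:flow}, \eqref{eq:transfer} and
\eqref{eq:momlambda},
\[
\E\big[\#\{x\in S_n\colon\mu_n(x)>n^{-\lambda+\delta}\}\big]
\leq Cn^{1-\ve}+n^{1+q_0(\lambda-\delta)-(1-\ve)q_0(\lambda-\delta/2)+o(1)} .
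\]
For small $\ve$ this is at most $n^{1-c}$ with $c>0$, whereas $\#S_n\geq n^{1-c/2}$ with
probability tending to $1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}\label{sec:key}

Write $\Xi=\Xi_{K,M}$. Let $\Xi'$ be obtained from $\Xi$ by keeping the first $N$
generations of sticks and cutting each stick at length $\theta\Lambda$, with the
descendants beyond the cut removed. By Lemma~\ref{lem:Xi}, we can fix integers $N$ and
$\Lambda$ such that $\P(\Xi'\neq\Xi)\leq\ve/2$.

Put $n=r_J$, so that $r_0\geq n^\ve$. From now on we condition on a line $\gamma$ that
satisfies \eqref{eq:spine}. Constants may depend on $K,M,N,\Lambda$ and $\ve$. All limits
are taken as $r_0\to\infty$, and they are uniform in $J$, in $j<J$ and in $\gamma$.

We shall attach to each segment $I_j$ an independent branching system of random walks,
called a cloud. We show that its members are unlikely to collide and that it codes an
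approximation of $\Xi'$. We then build the Poisson process of Lemma~\ref{lem:AB} out of
the clouds.

\medskip\noindent\textbf{The clouds.}
For a given $j$, write $r=r_j$, $I=I_j$, $T=M/(\kappa r)$, and $m=m(r)$ as in
Section~\ref{sec:backbone}. A \emph{node} $u=(w_u,t_u)$ is a two-sided path with a label
in $(0,T)$. Its \emph{range} is $w_u(\Z)$. The $j$-th cloud has $N+1$ generations of
nodes.
\begin{itemize}
\item Generation $1$ is a Poisson process with intensity
$\sum_{x\in I}\one\{w(0,\infty)\cap\gamma=\emptyset\}\,P_x(\dd w)\,\dd t$.
\item For a node $u$ of generation at most $N$, let
$A_u=w_u(0,\Lambda r]\setminus\gamma$. The children of $u$ form a new Poisson process
with intensity $\sum_{x\in A_u}P_x(\dd w)\,\dd t$. For a child $v$, let $i_v$ be the
first time $i>0$ with $w_u(i)=w_v(0)$.
\end{itemize}
Different clouds are independent. Since $Tr$ is a constant, the number of nodes in a
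cloud has bounded moments of every order. Let $R_j$ be the union of the ranges of all
nodes in the clouds $0,\ldots,j-1$, and set
\[
\cG_j=\{g(I_j,R_j)\leq r_j^{19/20}\}.
\]
We call the $j$-th cloud \emph{clean} if it has the following properties.
\begin{itemize}
\item[(C1)] All its paths $w_u$ are $r$-regular.
\item[(C2)] If $v$ is a child of $u$ and $w_u(a)=w_v(b)$, then $|a-i_v|+|b|\leq m$.
\item[(C3)] For each $u$, the numbers $0$, $\Lambda r$ and $i_v$, where $v$ runs over the
children of $u$, are at mutual distances greater than $5m$.
\item[(C4)] Two distinct nodes have disjoint ranges unless one is a child of the other.
\item[(C5)] The ranges of the nodes of generation at least $2$ avoid $\gamma$.
\item[(C6)] The ranges of all its nodes avoid $R_j$.
\end{itemize}

\begin{lemma}\label{lem:clean}
For large $r_0$ we have $\P(\cG_j^c)\leq n^{-11}$. Uniformly over the realizations of the
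earlier clouds for which $\cG_j$ holds, the $j$-th cloud is clean with conditional
probability $1-o(1)$.
\end{lemma}

\begin{proof}
Enlarge each cloud by dropping the restriction on generation $1$, and by letting every
node $u$ have children with intensity $P_{w_u(i)}(\dd w)\dd t$ at each time
$i\in(0,\Lambda r]$. We use first moments in the enlarged cloud. By the Mecke formula,
the expected number of nodes, or of pairs of nodes, with a given property is a sum over
finitely many genealogical shapes. Each node of a shape contributes a factor $T=O(1/r)$
and a sum over $O(r)$ attachment positions. It is therefore enough to bound the
probability of the property for independent two-sided walks glued at these positions,
\emph{on average over the positions}.

As $J\leq\log_2n$, high moments show that the earlier clouds have more than $r_0^{1/40}$
nodes with probability $o(n^{-11})$. By Lemma~\ref{lem:khas}, the expected number of
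their nodes $u$ with $g(I,w_u(\Z))>2(Kr)^{9/10}$ is at most $CJ\exp(-cr^{1/10})$. Since
$\frac1{40}+\frac9{10}<\frac{19}{20}$, the bound on $\P(\cG_j^c)$ follows.

Property (C1) fails with probability $o(1)$, property (C2) with probability
$O(m^{-1/2})$ by \eqref{eq:local}, and property (C3) with probability $O(m/r)$.

For (C4), let $u,v$ be distinct nodes, neither being a child of the other. Suppose first
that they have the same ancestor in generation $1$. The genealogical path between them
contains a third node $z$, and it runs along $w_z$ for some number $D$ of steps. Here $D$
is one attachment time, or the distance between two attachment times. The displacement
from $w_u(a)$ to $w_v(b)$ is a simple random walk with at least $|a-a_0|+|b-b_0|+D$
steps, where $a_0$ and $b_0$ are the times at which the genealogical path leaves $w_u$
and enters $w_v$. By \eqref{eq:hk}, the ranges meet with probability at most
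\[
C\sum_{a,b\in\Z}(1+|a|+|b|+D)^{-5/2}\leq C(1+D)^{-1/2},
\]
whose average is $O(r^{-1/2})$. Suppose next that $u$ and $v$ have different ancestors in
generation $1$, based at $x,x'\in I$. Then $w_u(a)=w_v(b)$ has probability
$p_{D+|a|+|b|}(x,x')$ for some $D\geq0$. The ranges meet with probability at most
$4h(x,x')$, whose average is $O(r^{-1/5})$ by Lemma~\ref{lem:khas}.

For (C5), consider a node whose ancestor in generation $1$ is based at $x$, and whose
ancestor in generation $2$ (possibly the node itself) is attached at time $i$. Its range
meets $\gamma$ with probability at most $\min\{1,2g_i(x,\gamma)\}$. By \eqref{eq:spine},
the average is $O(\ell/r+\delta_n)=o(1)$. Finally, the range of a node whose ancestor in
generation $1$ is based at $x$ meets $R_j$ with probability at most $2g(x,R_j)$. On
$\cG_j$ the average is $O(r^{-1/20})$, which settles (C6).
\end{proof}

\noindent\textbf{The comb coded by a cloud.}
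Let $v$ be a child of $u$. We say that $v$ is a \emph{killer} if
\[
t_v<t_u,\qquad i_v\in\cB(w_u),\qquad w_v(-\infty,0)\cap B(w_u)=\emptyset .
\]
We say that $v$ is a \emph{sprout} if $t_v>t_u$, the time $i_v$ is the first visit of the
whole path $w_u$ to $w_v(0)$, and $w_v(0)$ is the last vertex of $B(w_v)$ in the range of
$w_u$, with $0\in\cB(w_v)$. Let $\zeta_u$ be the minimum of $\Lambda r$ and of the times
$i_v$ of the killers of $u$.

The nodes of generation $1$ are declared \emph{alive}. A node $v$ of generation
$2,\ldots,N$ is alive if it is a sprout of an alive node $u$ and $i_v<\zeta_u$. Define a
comb $\Xi_j$ with one stick of length $\theta\zeta_u/r$ for each alive node $u$. This
stick is attached at the spine point $i/r$ if $u$ is in generation $1$ and
$w_u(0)=\gamma_i$. Otherwise it is attached to the stick of the parent of $u$, at
distance $\theta i_u/r$ from its base.

\begin{lemma}\label{lem:conv}
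The comb $\Xi_j$ converges in law to $\Xi'$.
\end{lemma}

\begin{proof}
Nodes of generation $1$ are based at $\gamma_i$ with intensity
$\Es_\gamma(\gamma_i)\dd t$. By \eqref{eq:spine}, the pairs $(i/r,\kappa rt_u)$ converge
in law to a Poisson process with Lebesgue intensity on $(1,K]\times(0,M)$.

Condition on the first $k\leq N$ generations. By the estimates in
Lemma~\ref{lem:clean}, with probability $1-o(1)$ every node $u$ of generation $k$ is
$r$-regular and satisfies $w_u(0,\Lambda r]\cap\gamma=\emptyset$. For such a node, the
pairs $(i_v,t_v)$ given by its killers and sprouts form a Poisson process, independently
of the other nodes. By the definitions of $\varphi$ and $\psi$, its intensity at time
$i\in(0,\Lambda r]$ is
\[
\big(\varphi(\sigma^iw_u)\one\{t<t_u\}+\psi(\sigma^iw_u)\one\{t>t_u\}\big)\,\dd t .
\]
By \eqref{eq:regular} and the identity $\kappa_0=\theta\kappa$, the intensity of the
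pairs $(\theta i_v/r,\kappa rt_v)$ converges to Lebesgue measure on
$(0,\theta\Lambda]\times(0,M)$, uniformly in $u$. These pairs play the role of the marks
of Section~\ref{sec:sticks}, and the rules defining $\Xi_j$ from them are those defining
$\Xi'$. In the limit there are finitely many marks, with almost surely distinct positions
and labels. The lemma follows by induction on $k$.
\end{proof}

\noindent\textbf{Embedding the clouds in the forest.}

\begin{lemma}\label{lem:embed}
The clouds can be coupled with $\F$ so that the following holds for every $j$. If the
$j$-th cloud is clean, it determines a subtree $\tau_j$ of $\F$ such that $\tau_j/r_j$ has
the same shape as $\Xi_j$, and their edge lengths differ by $O(m/r)$.
\end{lemma}

\begin{proof}
\emph{Step 1: construction of $\Pi$.} We treat the clouds in increasing order of $j$. In
each cloud we first reveal generation $1$. Then we reveal the children of each node of
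generation at most $N$, one node at a time and generation by generation. With each of
these steps we associate a region in the space of labelled paths, and a sample in that
region.

For the first step of the $j$-th cloud, the region consists of the pairs $(\omega,t)$
such that $t<T$ and $\omega$ starts in $I$ and never returns to $\gamma$. The sample
consists of the pairs $(w_u[0,\infty),t_u)$, for $u$ in generation $1$.

For the step of a node $u$, the region $\cR_u$ consists of two kinds of pairs
$(\omega,t)$. Each comes with a canonical time at which $\omega$ visits $A_u$.
\begin{itemize}
\item[(a)] $t<t_u$ and $\omega$ visits $A_u$. The canonical time is the first visit to
$A_u\cap B(w_u)$ if there is one, and the first visit to $A_u$ otherwise.
\item[(b)] $t_u<t<T$, the path $\omega$ is doubly infinite, and $B(\omega)$ has a last
vertex in the range of $w_u$, which belongs to $A_u$. The canonical time is the first
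visit to that vertex.
\end{itemize}
The sample consists of the pairs $(w_v^\gamma,t_v)$, for children $v$ of $u$, that lie in
$\cR_u$ and have canonical time $0$.

Each region is determined by the previous steps. Given these steps, the sample is a
Poisson process with intensity $\nu_\gamma(\dd\omega)\dd t$ restricted to the region. For
$\cR_u$ this is \eqref{eq:palm}. At each step we put into $\Pi$ the points of the sample
that lie in no earlier region. There are finitely many steps. At the end we add an
independent Poisson process, with the same intensity, outside the union of all regions.
By the independence property of Poisson processes, $\Pi$ has the law required in
Lemma~\ref{lem:AB}, and we use it to define $\F$.

\smallskip
\emph{Step 2: two consequences of cleanness.} Assume that the $j$-th cloud is clean, and
let $u$ be one of its alive nodes. Put $\omega_u=w_u[0,\infty)$ if $u$ is in generation
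$1$, and $\omega_u=w_u$ otherwise.

First, $(\omega_u,t_u)\in\Pi$. Indeed, it belongs to the sample of the step at which $u$
is revealed. For a sprout this follows from (C5) and (b). It is not in the first region
of an earlier step, since its starting point, if any, is in $I_j$. It is not in an earlier
region $\cR_z$ either. Paths in $\cR_z$ meet the range of $z$, while $z$ is neither the
parent nor a child of $u$, so (C4) and (C6) apply.

Second, consider a point of $\Pi$ that has a label smaller than $t_u$ and visits $A_u$.
It lies in $\cR_u$, so it entered $\Pi$ at the step of $u$ or before. Its path is
therefore part of $w_v$ for some node $v\neq u$ of this cloud or of an earlier one. By
(C4) and (C6),
\begin{equation}\label{eq:threat}
v\text{ is the parent of }u,\text{ or }v\text{ is a child of }u
\text{ with }t_v<t_u\text{ and canonical time }0 .
\end{equation}

\smallskip
\emph{Step 3: the sticks.} By (C1) and (C3), the path $w_u$ has a first cut time in
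$(0,m]$, and we can take its last cut time $c_u$ in $[\zeta_u-2m,\zeta_u-m)$. The
first-entry trees of $\omega_u$ and $w_u$ agree on the vertices visited after the first of
these times. Let $P_u$ be the path from $w_u(0)$ to its descendant $w_u(c_u)$ in the
first-entry tree of $\omega_u$. We claim that each vertex $y\neq w_u(0)$ of $P_u$ has the
same parent in $\F$ as in this tree.

We have $y=w_u(a)\in A_u$ for some $a\in(0,c_u]$. By Lemma~\ref{lem:AB}, it suffices to
show that no node $v$ as in \eqref{eq:threat} visits $y$. The parent of $u$, if there is
one, does not visit $y$ because $u$ is a sprout. Suppose that a child $v$ as in
\eqref{eq:threat} does. By (C2) and (C3), $a\geq i_v-m>4m$, so that $y\in B(w_u)$. The same
two properties show that every vertex shared by $w_v$ and $w_u$ is visited by $w_u$ only
at times in $(0,\Lambda r)$, and thus lies in $A_u$. Since the canonical time of $v$ is
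$0$, this is the first visit of $w_v$ to $B(w_u)$, and $i_v\in\cB(w_u)$. So $v$ is a
killer. But then $a\geq i_v-m\geq\zeta_u-m>c_u$, a contradiction.

\smallskip
\emph{Step 4: the junctions.} Let $v$ be an alive child of $u$. By (C3),
$5m<i_v<\zeta_u-5m$. Follow the ancestors of $w_v(0)$ in the first-entry tree of
$\omega_u$ until they reach $P_u$, and call this path $Q_v$. There is a cut time of $w_u$
in $[i_v-m,i_v)$, so all vertices of $Q_v$ are first visited by $w_u$ during
$[i_v-m,i_v]$. By (C2) and (C3), they are visited neither by the parent of $u$ nor by a
child of $u$ other than $v$. As $t_v>t_u$, it follows from \eqref{eq:threat} that the
edges of $Q_v$ belong to $\F$, with the same orientation.

Let $\tau_j$ be the union of the path $\gamma_0,\ldots,\gamma_{r_{j+1}}$, of the paths
$P_u$ for alive $u$, and of the paths $Q_v$ for alive $v$ of generation at least $2$. By
(C2)--(C5) and the definition of a sprout, these paths meet only at their attachment
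points. The paths $Q_v$ reach $P_u$ at distinct interior vertices, in the order of the
times $i_v$. So $\tau_j/r$ has the shape of $\Xi_j$, the stick of $v$ corresponding to
$Q_v\cup P_v$. Each $Q_v$ has length at most $m$. By \eqref{eq:regular}, $P_u$ has length
$\theta\zeta_u+O(m)$, and $Q_v$ reaches $P_u$ at distance $\theta i_v+O(m)$ from
$w_u(0)$. This proves the lemma.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:key}]
If the $j$-th cloud is not clean, or if $\gamma$ does not satisfy \eqref{eq:spine}, let
$\tau_j$ be the bare path $\gamma_0,\ldots,\gamma_{r_{j+1}}$. Then $\tau_j$ is a function
of $\gamma$ and of the clouds $0,\ldots,j$, while $\cG_j$ depends only on $\gamma$ and on
the clouds $0,\ldots,j-1$. By Lemmas~\ref{lem:clean}, \ref{lem:conv} and~\ref{lem:embed},
the conditional law of $\tau_j/r_j$ given $\gamma$ and the earlier clouds converges to
the law of $\Xi'$, uniformly on the event that \eqref{eq:spine} and $\cG_j$ hold. The
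function $f$ is almost surely continuous at $\Xi'$ on the event $\{\Xi'=\Xi\}$. Hence,
for large $r_0$, the conditional expectation of $f(\tau_j/r_j)\one_{\cG_j}$ is at most
$\E[f(\Xi)]+\ve$. Conditioning successively for $j=J-1,\ldots,0$, we get, for every
$\gamma$ satisfying \eqref{eq:spine},
\[
\E\Big[\prod_{j<J}f(\tau_j/r_j)\one_{\cG_j}\,\Big|\,\gamma\Big]
\leq\big(\E[f(\Xi)]+\ve\big)^J .
\]
By Lemmas~\ref{lem:spine} and~\ref{lem:clean}, the probability that \eqref{eq:spine} or
one of the events $\cG_j$ fails is at most $n^{-10}+Jn^{-11}\leq n^{-9}$.
\end{proof}

\end{document}
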